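\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}

\begin{document}
\title[Conformal mappings and dispersionless hierarchies]{Conformal Mappings and Dispersionless Hierarchies: General Solutions without Non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the dispersionless Toda hierarchy, and the universal Whitham hierarchy of any genus, without assuming non-degeneracy. Every holomorphic solution is determined by one function of two variables at each puncture. It converges in all the times simultaneously, and its tau function is given by contour integrals. The flows at a point are either linearly independent or span a finite dimensional space, and the solutions of bounded rank are exactly those that come from a foliation. For the Toda hierarchy we obtain hodograph formulas for arbitrary Cauchy data and the exact radius of convergence of the tau function. We also determine in what sense Teo's times are coordinates on the space of pairs of conformal mappings. They always separate $C^1$-close pairs, and they can be varied freely exactly at the pairs that are analytic across the unit circle.
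\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to describe all solutions of the dispersionless Toda hierarchy and their tau functions. Teo \cite{Teo} did this for the non-degenerate solutions. We remove that hypothesis, by a method that works on Riemann surfaces of any genus.

The unknowns of the hierarchy \cite{TT} are two series
\begin{equation}\label{series}
\mL=rw+\sum_{n=0}^{\infty}u_{n+1}w^{-n},\qquad
\tL^{-1}=rw^{-1}+\sum_{n=0}^{\infty}\tilde u_{n+1}w^{n},\qquad r\neq0,
\end{equation}
whose coefficients depend on times $t_n$, $n\in\Z$. With $\pa_n=\pa/\pa t_n$ and $\{F_1,F_2\}=w(\pa_wF_1\,\pa_0F_2-\pa_wF_2\,\pa_0F_1)$, the equations are
\begin{equation}\label{lax}
\pa_n\mL=\{\mathcal B_n,\mL\},\qquad \pa_n\tL=\{\mathcal B_n,\tL\},
\end{equation}
where $\mathcal B_0=\log w$ and, for $n\geq1$,
\[
\mathcal B_n=(\mL^n)_{>0}+\tfrac12(\mL^n)_0,\qquad
\mathcal B_{-n}=(\tL^{-n})_{<0}+\tfrac12(\tL^{-n})_0 .
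\]
Subscripts select the indicated powers of $w$.

Wiegmann and Zabrodin \cite{WZ} found that the conformal map of a domain solves \eqref{lax} when the harmonic moments are taken as times, and Zabrodin \cite{Z} extended this to weighted moments. Teo \cite{Teo} divided the solutions into degenerate ones, with $\{\mL,\tL\}=0$, and non-degenerate ones, which satisfy a string equation
\[
\{\mL,\tL\}=\frac{1}{\pa_{z_1}\pa_{z_2}\mH(\mL,\tL)}
\]
for some function $\mH(z_1,z_2)$. For the latter, the times were interpreted as coordinates on a space $\fD$ of pairs of conformal mappings, and the tau function was expressed through $\mH$. Takasaki, Takebe and Teo \cite{TTT} carried this over to the non-degenerate solutions of Krichever's universal Whitham hierarchy \cite{K} in genus zero.

Three matters are left open by these works. First, $\mL$ is a series at $\infty$ and $\tL$ is a series at $0$, so their bracket need not be defined, and if it is defined it may have zeros. Such solutions belong to neither class (see Section \ref{special}). Secondly, the degenerate solutions are set aside. Thirdly, the statement that the times are coordinates is verified only for tangent vectors.

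There are other approaches to general solutions. Formally, every solution of genus zero comes from a Riemann--Hilbert problem \cite{TT,MMM}. Krichever \cite{K} treated the algebraic orbits and their tau functions in all genera, and discussed a potential for general solutions. Gibbons and Kodama \cite{GK} and Guha and Takasaki \cite{GT} described solutions by generating functions of canonical transformations. Closest to our construction is the work of Mo \cite{Mo}. Extending \cite{DMT}, Mo established a correspondence between solutions of the truncated Whitham hierarchy of any genus and complex surfaces containing a family of curves. We take from this twistor theory the idea of moving a curve inside the leaf space of a closed $2$-form. Periods of curves in foliated symplectic surfaces are studied in \cite{KS}. For the Toda hierarchy, Natanzon and Zabrodin \cite{NZ} found the Taylor series of the formal symmetric solutions, and convergence for the string solution was studied in \cite{KKN}. The Cauchy problem for the lowest equation is treated in \cite{MS}. Diagonal finite-component reductions are known to be governed by L\"owner equations \cite{GTs,TTZ,CLR,TT08}.

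In this paper we treat all the times at once and impose no condition on the solution. In any genus and with any number of punctures, we show that every holomorphic solution satisfies generalized string equations and extends to a ball in a Banach space of times, and we give its tau function (Theorems \ref{exist}, \ref{tau} and \ref{all}). We prove that a single linear relation among the flows forces them to span a finite dimensional space, and we classify the solutions for which this happens (Theorem \ref{rank}). For \eqref{lax} we solve the Cauchy problem for arbitrary data, convergent or formal, and find the exact radius of convergence (Section \ref{toda}). Finally we prove that Teo's times are locally injective on all of $\fD$, and that they are local coordinates exactly at the analytic pairs (Theorem \ref{coord}). Thus the assertion of \cite{Teo} about coordinates is true at these pairs and false at the others. All our results are local in the times.

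\section{Generalized Grunsky coefficients and Faber differentials}

A \emph{marked curve} is a compact Riemann surface $\Sigma$ of genus $\mathfrak g$ with distinct points $P_0,\dots,P_M$ ($M\geq0$), germs $z_\al$ of functions with a simple pole at $P_\al$, and a canonical system of cuts $\mathfrak a_j,\mathfrak b_j$. Put $\Sigma^*=\Sigma\setminus\{P_0,\dots,P_M\}$. Since $\Sigma^*$ is open, it carries a holomorphic $1$-form $\theta$ without zeros.

Call $R>0$ \emph{admissible} if each $z_\al$ extends to a biholomorphism from a neighbourhood of a closed disc $D_\al\ni P_\al$ onto a neighbourhood of $\{R\leq|z|\leq\infty\}$, and the discs $D_\al=\{|z_\al|\geq R\}$ are disjoint. This is an open condition, and it holds for large $R$. We draw the cuts outside the discs. Let $K_R$ be the closure of the complement of the discs. Its boundary consists of the circles $\gamma_\al=\{|z_\al|=R\}$, oriented counterclockwise in $z_\al$.

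Let $\beta$ be a holomorphic $1$-form on $K_R$. Continue a primitive of $\beta$ from $\gamma_0$ to each $\gamma_\al$ along a fixed path that avoids the cuts, fix branches of the logarithms, and expand the primitive there as
\begin{equation}\label{expand}
\sum_{n\geq1}\ell_{\al n}(\beta)z_\al^n+\ell_{\al0}(\beta)\log z_\al+\phi_\al-\sum_{n\geq1}\frac{\ell^*_{\al n}(\beta)}{n}z_\al^{-n}.
\end{equation}
By Stokes' theorem $\sum_\al\ell_{\al0}=0$. Put
\[
\ell_j(\beta)=\frac1{2\pi i}\oint_{\mathfrak a_j}\beta,\qquad
\ell_j^*(\beta)=\oint_{\mathfrak b_j}\beta,\qquad
\ell^*_{\al0}(\beta)=\phi_0-\phi_\al+\sum_{\al'\geq1}\epsilon_{\al\al'}\ell_{\al'0}(\beta),
\]
with constants $\epsilon_{\al\al'}$ to be chosen below. Let $\mI$ be the set of the indices $(\al,n)\neq(0,0)$ with $n\geq0$, together with $j=1,\dots,\mathfrak g$.

For $A\in\mI$, the \emph{Faber differential} $\omega_A$ is the meromorphic differential, holomorphic on $\Sigma^*$, with $\ell_B(\omega_A)=\delta_{AB}$ for all $B\in\mI$. The \emph{generalized Grunsky coefficients} are
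\[
b_{AB}=\ell_A^*(\omega_B).
\]
Riemann's bilinear relations give $b_{AB}=b_{BA}$ unless both differentials are of the third kind. In that case the reciprocity law gives $b_{AB}-b_{BA}\in\pi i\Z$ when $\epsilon=0$. We take the antisymmetric $\epsilon$ that makes $b_{AB}$ symmetric. It is constant in families, and it is zero if $M\leq1$.

Let $\mT_R$ be the Banach space of sequences $t=(t_A)_{A\in\mI}$ with norm
\[
\|t\|=\sum_\al\sum_{n\geq1}n|t_{\al n}|R^n+\sum_{\al\geq1}|t_{\al0}|+\sum_j|t_j|.
\]
Let $X_R$ be the space of $1$-forms, holomorphic in the interior of $K_R$, whose Laurent series converge absolutely on the circles $\gamma_\al$. We norm it by the sum of the moduli of the terms. The maximum principle, applied to $\beta/\theta$, shows that $X_R$ is complete and that $\ell_A,\ell_A^*$ are continuous.

\begin{lemma}\label{iso}
The map $\ell=(\ell_A):X_R\to\mT_R$ is an isomorphism. Hence every $\beta\in X_R$ satisfies
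\begin{equation}\label{bil}
\beta=\sum_A\ell_A(\beta)\omega_A,\qquad \ell_B^*(\beta)=\sum_Ab_{AB}\ell_A(\beta).
\end{equation}
\end{lemma}

\begin{proof}
The map is bounded. A form in its kernel extends holomorphically to $\Sigma$ and has zero $\mathfrak a$-periods, so it vanishes. Given $t$, put $t_{00}=-\sum_{\al\geq1}t_{\al0}$ and consider the forms
\[
\mu_\al=\Bigl(\sum_{n\geq1}nt_{\al n}z_\al^{n-1}+t_{\al0}z_\al^{-1}\Bigr)dz_\al
\]
on thin annuli inside $\gamma_\al$. Since $\sum_\al\oint\mu_\al=0$, Serre duality gives a holomorphic form $\beta$ in the interior of $K_R$ such that each $\beta-\mu_\al$ extends holomorphically over $D_\al$. Then $\beta\in X_R$, and adding a holomorphic differential makes $\ell(\beta)=t$. The inverse is bounded by the open mapping theorem, and \eqref{bil} follows.
\end{proof}

Now let $m=(m_\al)$ be a collection of functions $m_\al=\sum_km_{\al,k}z_\al^k$ holomorphic near $\gamma_\al$. In imitation of \eqref{expand}, put
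\[
\ell_{\al n}[m]=m_{\al,n},\qquad \ell^*_{\al n}[m]=-nm_{\al,-n}\quad(n\geq1),\qquad
\ell^*_{\al0}[m]=m_{0,0}-m_{\al,0},
\]
and $\ell_{\al0}[m]=\ell_j[m]=\ell_j^*[m]=0$.

\begin{lemma}\label{ext}
For every $B\in\mI$,
\begin{equation}\label{pair}
\frac1{2\pi i}\sum_\al\oint_{\gamma_\al}m_\al\omega_B=\sum_Ab_{AB}\ell_A[m]-\ell_B^*[m].
\end{equation}
This vanishes for all $B$ if and only if the $m_\al$ are restrictions of one holomorphic function on $K_R$.
\end{lemma}

\begin{proof}
Multiplying the Laurent series gives \eqref{pair}. If $m$ extends, the left side vanishes by Cauchy's theorem. Conversely, suppose that it vanishes for all $B$. Then $\beta=\sum_A\ell_A[m]\omega_A$ has $\ell_B(\beta)=\ell_B[m]$ and $\ell^*_B(\beta)=\ell_B^*[m]$ for all $B$. So $\beta$ has no periods, and one of its primitives equals $m_\al$ near every $\gamma_\al$.
\end{proof}

\section{The universal Whitham hierarchy and its general solutions}

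\subsection{The hierarchy}
Suppose that for each finite $I\subset\mI$ we have a holomorphic family $\mX_I$ of marked curves $\Sigma_t$ over a neighbourhood of $0\in\C^I$, and that these families agree under restriction. They form a \emph{solution} of the universal Whitham hierarchy if
\begin{equation}\label{whitham}
\pa_A\omega_B=\pa_B\omega_A\qquad\text{near each $P_\al$, at fixed $z_\al$},
\end{equation}
where $\pa_A=\pa/\pa t_A$. No uniformity in $I$ is assumed. The equations are invariant under translation, so the choice of the origin is immaterial. This is the conservation form \cite{FFM} of the hierarchy, and Krichever's form \cite{K} is recovered in Lemma \ref{form}. For $\mathfrak g=0$, the cases $M=0$ and $M=1$ are the dispersionless KP and Toda hierarchies.

\subsection{Generalized string equations}
Fix a marked curve $\Sigma$ and an admissible $R$. We write $x_\al$, or simply $x$, for the local coordinates of $\Sigma$, and keep $z_\al$ for those of its deformations. A \emph{generating function} at $P_\al$ is a function
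\[
\mS_\al(z,y)=zy+O(y^2)
\]
holomorphic near $\{|z|=R\}\times\{0\}$. Solve $x=\pa_y\mS_\al(z,y)$ for $z=Z_\al(x,y)$, and put
\[
Y_\al(x,y)=\pa_z\mS_\al(Z_\al,y),\qquad \psi_\al(x,y)=\mS_\al(Z_\al,y)-xy.
\]
Then $Z_\al=x+O(y)$, $Y_\al=y+O(y^2)$ and
\begin{equation}\label{canon}
Y_\al\,dZ_\al=y\,dx+d\psi_\al .
\end{equation}
Every holomorphic $Z_\al$ with $Z_\al(x,0)=x$ arises in this way: solve $z=Z_\al(x,y)$ for $x$ and integrate with respect to $y$. We regard $Z_\al$ as a function on $T^*\Sigma$, evaluated at the covector $y\,dx$.

Choose $R_0<\rho<R_1<R$ so that $R_0$ is admissible and the $\mS_\al$ are holomorphic near $\{R_0\leq|z|\leq R\}\times\{0\}$. Let $\xi\in X_{R_1}$ be small, and write $\xi=\xi_\al(x)dx$ near $\gamma_\al$. The \emph{generalized string equations} are
\begin{equation}\label{string}
x=\pa_y\mS_\al\bigl(z_\al,\xi_\al(x)\bigr),\qquad \zeta_\al=\pa_z\mS_\al\bigl(z_\al,\xi_\al(x)\bigr).
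\end{equation}
That is, $z_\al=Z_\al(x,\xi_\al(x))$ and $\zeta_\al=Y_\al(x,\xi_\al(x))$. The map $x\mapsto z_\al$ is close to the identity, hence univalent on a fixed annulus around $|x|=\rho$. We use it to attach to $K_\rho$ the exterior of the curve $z_\al(\{|x|=\rho\})$ in the Riemann sphere. This produces a marked curve $\Sigma_\xi$ with local coordinates $z_\al$.

From now on $\omega_A$, $b_{AB}$, $\ell_A$ and $\ell_A^*$ refer to $\Sigma_\xi$ and to its admissible radius $\rho$, and contour integrals are taken in the annuli around $|x_\al|=\rho$. Let $\psi$ be the collection of functions $\psi_\al(x,\xi_\al(x))$, and define
\begin{equation}\label{tv}
t_A(\xi)=\ell_A(\xi)+\ell_A[\psi],\qquad v_A(\xi)=\ell^*_A(\xi)+\ell^*_A[\psi].
\end{equation}
By \eqref{canon} we have $\zeta_\al dz_\al=\xi+d\psi_\al$. So $\zeta_\al$ has the form of an Orlov--Schulman function,
\begin{equation}\label{os}
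\zeta_\al=\sum_{n\geq1}nt_{\al n}(\xi)z_\al^{n-1}+t_{\al0}(\xi)z_\al^{-1}+\sum_{n\geq1}v_{\al n}(\xi)z_\al^{-n-1},
\end{equation}
where $t_{00}=-\sum_{\al\geq1}t_{\al0}$.

Next let $\xi$ vary, and let $\delta$ denote the variation at a fixed point of $K_{R_1}$. Then
\[
\delta z_\al=\kappa_\al\,\delta\xi\,dz_\al,\qquad
\kappa_\al=\frac{\pa_yZ_\al(x,\xi_\al(x))}{dx\,dz_\al},
\]
where $\kappa_\al$ is a section of $(T\Sigma)^{\otimes2}$ over the annulus. If a $1$-form $\beta$ varies with $\xi$, the variation of its primitive at fixed $z_\al$ is the variation at fixed $x$ minus $\kappa_\al\beta\,\delta\xi$. Hence
\begin{equation}\label{var}
\delta\bigl(\ell_A(\beta)\bigr)=\ell_A(\delta\beta)-\ell_A[\kappa\beta\,\delta\xi],\qquad
\delta\bigl(\ell^*_A(\beta)\bigr)=\ell^*_A(\delta\beta)-\ell^*_A[\kappa\beta\,\delta\xi].
\end{equation}
By \eqref{canon}, the variation of $\psi_\al$ at fixed $z_\al$ is $-y$ times that of $x$, namely $\kappa_\al\xi\,\delta\xi$. The extra terms in the variation of \eqref{tv} therefore cancel, and
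\begin{equation}\label{dtv}
\delta t_A=\ell_A(\delta\xi),\qquad \delta v_A=\ell_A^*(\delta\xi).
\end{equation}

\begin{theorem}\label{exist}
Let $\mS_0,\dots,\mS_M$ be any generating functions. For $t$ in a ball about $0\in\mT_R$, the equations $t_A(\xi)=t_A$, $A\in\mI$, have a unique small solution $\xi(t)\in X_{R_1}$, and it is holomorphic in $t$. The curves $\Sigma_{\xi(t)}$ form a solution of the hierarchy, and
\begin{equation}\label{hess}
\pa_A\xi=\omega_A,\qquad \pa_Bv_A=b_{AB}.
\end{equation}
\end{theorem}

\begin{proof}
The map $\xi\mapsto(t_A(\xi))$ loses some radius of convergence, so we do not invert it directly. Let $\zeta_\al^-(z)$ be the part of \eqref{os} with negative powers. It is holomorphic outside a fixed circle of radius less than $\rho$, and it depends holomorphically on $\xi$. With $z_\al=Z_\al(x,\xi_\al(x))$, put
\[
E_\al(x)=Y_\al(x,\xi_\al(x))-\zeta_\al^-(z_\al)-\sum_{n\geq1}nt_{\al n}z_\al^{n-1}.
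\]
On $|x|=R_1$ the values of $z_\al$ stay in a compact part of $\rho<|z|<R$. Hence $E_\al$ is a holomorphic function of $(\xi,t)\in X_{R_1}\times\mT_R$ with values in the Wiener algebra of that circle. Consider the system
\begin{equation}\label{system}
(E_\al)_{\geq0}=0\quad(\al\geq0),\qquad \ell_{\al0}(\xi)=t_{\al0}\quad(\al\geq1),\qquad \ell_j(\xi)=t_j,
\end{equation}
where the projection refers to powers of $x$. At $(0,0)$ the derivative of $(E_\al)_{\geq0}$ with respect to $\xi$ is $(\delta\xi_\al)_{\geq0}$. So the derivative of the system is the isomorphism of Lemma \ref{iso}. By the implicit function theorem, \eqref{system} has a unique small solution, holomorphic in $t$.

Near $|x|=\rho$ we have $E_\al=e_\al(z_\al)$, where
\[
e_\al(z)=\sum_{n\geq1}n\bigl(t_{\al n}(\xi)-t_{\al n}\bigr)z^{n-1}
\]
is holomorphic on and inside the curve $z_\al(\{|x|=\rho\})$. If $(E_\al)_{\geq0}=0$, then $E_\al$ extends holomorphically to $\rho\leq|x|\leq\infty$ and vanishes at $\infty$. Glue these two discs by $z_\al$. Then $e_\al$ and $E_\al$ define a holomorphic function on a compact Riemann surface, so both vanish. Conversely, $e_\al=0$ gives $E_\al=0$. Thus \eqref{system} is equivalent to the equations $t_A(\xi)=t_A$.

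By \eqref{dtv}, $\ell_B(\pa_A\xi)=\delta_{AB}$. Lemma \ref{iso} gives $\pa_A\xi=\omega_A$, and then \eqref{dtv} gives $\pa_Bv_A=b_{AB}$. In particular $\pa_Ab_{CB}=\pa_Bb_{CA}$. For $C=(\al,n)$ with $n\geq1$, these are the Laurent coefficients of \eqref{whitham}.
\end{proof}

\subsection{Tau function}
Put $J_\al(x,y)=\int_0^y\psi_\al(x,y')\,dy'$.

\begin{theorem}\label{tau}
The function
\begin{equation}\label{logtau}
\log\tau=\frac12\sum_{A\in\mI}t_Av_A-\frac1{4\pi i}\sum_\al\oint J_\al\bigl(x,\xi_\al(x)\bigr)dx
\end{equation}
is holomorphic on a ball about $0\in\mT_R$, and
\begin{equation}\label{third}
\pa_A\log\tau=v_A,\qquad \pa_A\pa_B\log\tau=b_{AB},\qquad
\pa_Cb_{AB}=\frac1{2\pi i}\sum_\al\oint\kappa_\al\,\omega_A\omega_B\omega_C .
\end{equation}
\end{theorem}

\begin{proof}
Since $v_{\al n}=O(\rho^n)$ uniformly, the sum converges uniformly. By \eqref{tv}, \eqref{bil} and \eqref{pair},
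\[
\sum_Ab_{AB}t_A-v_B=\sum_Ab_{AB}\ell_A[\psi]-\ell^*_B[\psi]=\frac1{2\pi i}\sum_\al\oint\psi_\al\omega_B .
\]
Therefore
\[
\pa_B\Bigl(\frac12\sum_At_Av_A\Bigr)=v_B+\frac1{4\pi i}\sum_\al\oint\psi_\al\omega_B .
\]
Since $\pa_B\xi=\omega_B$, the derivative of the second term of \eqref{logtau} cancels the integrals. This proves the first two formulas.

For the third, apply \eqref{var} with $\beta=\omega_B$ and $\delta=\pa_C$, and put $m=\kappa\,\omega_B\omega_C$. The numbers $\ell_D(\omega_B)$ are constant, so $\ell_D(\delta\omega_B)=\ell_D[m]$. Hence
\[
\pa_Cb_{AB}=\ell_A^*(\delta\omega_B)-\ell_A^*[m]=\sum_Db_{AD}\ell_D[m]-\ell_A^*[m],
\]
and \eqref{pair} completes the proof.
\end{proof}

Our $\tau$ is holomorphic. The real tau function of \cite{Teo} corresponds to $|\tau|^2$.

\subsection{General solutions}
We now start from an arbitrary solution. Write $\omega_A=\omega_{A,\al}(z_\al,t)\,dz_\al$ near $P_\al$, and let $\mX_I^*$ be $\mX_I$ without the marked points.

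\begin{lemma}\label{form}
If $|I|\geq3$, there is a closed holomorphic $2$-form $\varpi$ on $\mX_I^*$ such that $\varpi\wedge\varpi=0$ and
\[
\varpi=\varpi_\al:=\sum_{A\in I}\omega_{A,\al}\,dt_A\wedge dz_\al\qquad\text{near each }P_\al.
\]
Its contraction with any lift of $\pa_A$ restricts to $\omega_A$ on the fibres.
\end{lemma}

\begin{proof}
Let $\Omega_A$ be the primitive of $\omega_A$ along the fibres whose expansion in $z_0$ has no constant term. Continue it analytically, and put $\varpi=\sum_Adt_A\wedge d\Omega_A$. Near $P_\al$, each branch of $\varpi$ equals $\varpi_\al+c$, where $c=\sum\pa_B\Omega_A\,dt_A\wedge dt_B$. By \eqref{whitham}, $c$ does not depend on $z_\al$.

For the initial branch at $P_0$, the expansion of $c$ has no constant term, so $c=0$. Hence $\varpi\wedge\varpi=0$ on that branch, and therefore on all branches. For any branch near any $P_\al$, the terms of $\varpi\wedge\varpi$ containing $dz_\al$ give $\sum_A\omega_{A,\al}\,dt_A\wedge c=0$. The $\omega_A$ are linearly independent, so $dt_A\wedge c=0$ for all $A\in I$. As $|I|\geq3$, this forces $c=0$. In particular all branches agree near $P_0$, so $\varpi$ is single valued. The other assertions are clear from the definition.
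\end{proof}

\begin{theorem}\label{all}
Every solution of the universal Whitham hierarchy is given by Theorem \ref{exist}, for some $R$ and some generating functions. In particular, it extends holomorphically to a ball in $\mT_R$ and has the tau function \eqref{logtau}.
\end{theorem}

\begin{proof}
Let $\Sigma=\Sigma_0$. By the Riemann--Roch theorem there is a finite set $I_0$, with $|I_0|\geq3$, such that the $\omega_A$, $A\in I_0$, have no common zero on $\Sigma^*$. Since $\Sigma^*$ is Stein, there are holomorphic functions $c_A$ on it with $\sum_{A\in I_0}c_A\omega_A=\theta$.

A Stein submanifold of a complex manifold is a holomorphic retract of one of its neighbourhoods \cite[Theorem 3.3.3]{F}. Such a retraction, together with the times, identifies a neighbourhood of $\Sigma^*$ in $\mX_{I_0}^*$ with a neighbourhood of $\Sigma^*\times\{0\}$ in $\Sigma^*\times\C^{I_0}$. Near the zero section of $T^*\Sigma^*$, define an embedding $\iota$ into $\mX^*_{I_0}$ by
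\[
\iota\bigl(s\theta(p)\bigr)=\bigl(p,(sc_A(p))_{A\in I_0}\bigr).
\]
Then $\iota^*\varpi=m(p,s)\,ds\wedge\theta$ with $m(p,0)=1$. After replacing the coordinate $s$ by $\int_0^sm\,ds$, we may assume that $\iota^*\varpi=ds\wedge\theta=dy\wedge dx$. Put $Z_\al=z_\al\circ\iota$. For large $R$ this is defined near the zero section over $R\leq|x_\al|<\infty$, and $Z_\al(x,0)=x$. Let $\mS_\al$ be the corresponding generating function.

Now take any finite $I\supset I_0$. Near $\Sigma^*$, the form $\varpi$ on $\mX_I^*$ is closed and has rank two. Its kernel defines a foliation of codimension two, to which $\iota$ is transversal. Sliding along the leaves gives a map $\Psi$ from a neighbourhood of $\Sigma^*$ in $\mX_I^*$ to $T^*\Sigma^*$, with
\[
\Psi\circ\iota=\mathrm{id},\qquad \Psi^*(dy\wedge dx)=\varpi .
\]
(The local maps have unique germs along $\Sigma^*$, so they patch together.) Since $dz_\al\wedge\varpi=0$, the function $z_\al$ is constant on the leaves. So $z_\al=Z_\al\circ\Psi$ near the points of $\Sigma^*$ close to $P_\al$. This formula continues $z_\al$ to a neighbourhood of $D_\al$ in $\mX_I$.

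For small $t\in\C^I$, the map $\Psi$ takes the part of $\Sigma_t$ near $K_R$ biholomorphically onto the graph of a small holomorphic $1$-form $\xi_t$. On it $z_\al=Z_\al(x,\xi_{t,\al}(x))$. Hence $\Sigma_t=\Sigma_{\xi_t}$. In the coordinates $(x,t)$ we have $\varpi=\sum_Bdt_B\wedge\pa_B\xi_t$, so $\pa_B\xi_t=\omega_B$ by Lemma \ref{form}. Then \eqref{dtv} gives $t_A(\xi_t)=t_A$ for all $A\in\mI$, where $t_A=0$ for $A\notin I$. By uniqueness, $\xi_t=\xi(t)$.
\end{proof}

\subsection{Degenerate solutions}
For $u\in\mT_R$ put $\pa_u=\sum u_A\pa_A$. We call $u$ \emph{stationary} at $t$ if $\pa_ub_{BC}=0$ there for all $B,C$. For the Toda hierarchy this means $\pa_u\mL=\pa_u\tL=0$. The \emph{rank} at $t$ is the codimension of the space of stationary vectors.

Write covectors as $s\theta(p)$, and define functions $k_\al(p,s)$ by requiring $dZ_\al$ to be proportional to $\theta+k_\al\,ds$. If $\xi=\sigma\theta$, the definition of $\kappa_\al$ gives
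\begin{equation}\label{kk}
\kappa_\al\theta^2=\frac{k_\al(p,\sigma)}{1+k_\al(p,\sigma)\,d\sigma/\theta}.
\end{equation}

\begin{theorem}\label{rank}
Let $K=K_\rho$.

\textup{(i)} There is a nonzero stationary vector at $t$ if and only if the $\kappa_\al$ are restrictions of one meromorphic section $\kappa$ of $(T\Sigma)^{\otimes2}$ over $K$. The rank is then finite, and equals the number of poles of $\kappa$ counted with multiplicity.

\textup{(ii)} The following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a nonzero stationary vector at each point of a non-meagre subset of the ball of times.
\item[(b)] The rank is bounded on the ball.
\item[(c)] The $k_\al$ are restrictions of one meromorphic function $k$ on a neighbourhood of $K$ in $T^*\Sigma$. In other words, the level curves of all the $Z_\al$ belong to one holomorphic foliation, possibly singular.
\end{itemize}
\end{theorem}

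\begin{proof}
(i) Put $\beta=\pa_u\xi=\sum u_A\omega_A$, which is nonzero if $u\neq0$. By \eqref{third}, $u$ is stationary if and only if $\sum_\al\oint\kappa_\al\beta\,\omega_B\omega_C=0$ for all $B,C$. By \eqref{bil} we may then replace $\omega_B$ by $\theta$. Lemma \ref{ext} shows that the functions $\kappa_\al\beta\theta$ extend to one holomorphic function on $K$. Conversely, if they extend, then $u$ is stationary by Cauchy's theorem.

So a nonzero stationary vector gives a meromorphic extension $\kappa$. If $\kappa$ exists and has a polar divisor of degree $N$, then $u$ is stationary exactly when $\beta$ vanishes on this divisor. By Riemann--Roch these $N$ conditions are independent.

(ii) Assume (a). By (i) there is an $N$ such that the rank is at most $N$ on a somewhere dense set. The minors of order $N+1$ of the matrix $(\pa_Ab_{BC})$, with rows indexed by $A$, are holomorphic and vanish on this set. They therefore vanish identically, which gives (b).

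Assume (b), with bound $N$. We follow the classical argument of E.~E.~Levi. For small constant $s$, the times of $\xi=s\theta$ lie in the ball, because $\zeta_\al$ is then holomorphic and small near $|z|=R$. By (i) and \eqref{kk}, the $k_\al(\cdot,s)$ extend to a meromorphic function on $K$ with at most $N$ poles. Let $\lambda$ be a nonconstant holomorphic function on $\Sigma^*$. Some nonzero polynomial in $\lambda$ of degree at most $N$ cancels these poles. Hence the rows of the matrix
\[
\Bigl(\sum_\al\oint\lambda^ik_\al(\cdot,s)\,\omega_B|_{t=0}\Bigr)_{0\leq i\leq N,\ B\in\mI}
\]
are dependent for every small $s$. By Cramer's rule they satisfy a relation with holomorphic coefficients $q_i(s)$, not all identically zero. Put $q=\sum q_i(s)\lambda^i$. By Lemma \ref{ext}, each Taylor coefficient in $s$ of the collection $(qk_\al)$ extends holomorphically to $K$. The extended series converges by the maximum principle. Dividing it by $q$ gives (c).

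Assume (c). For small $t$, the graph of $\xi(t)$ over $K$ is not contained in the polar set of $k$, since $k$ is holomorphic near the boundary. The denominator in \eqref{kk} is close to $1$ there. So \eqref{kk} extends $\kappa_\al$ meromorphically to $K$, and (i) gives (a).
\end{proof}

We call a solution \emph{degenerate} if these conditions hold. If its largest rank is $N$, then on an open dense set all the $b_{AB}$ are locally functions of $N$ of them, so it is an $N$-component reduction. For every other solution, the flows are linearly independent outside a meagre set of times.

\section{General solutions of the dispersionless Toda hierarchy}\label{toda}

Take $\mathfrak g=0$, $M=1$, $z_1=\mL$ and $z_0=\tL^{-1}$. Rename the index $(1,n)$ as $n$ for $n\geq0$, and $(0,n)$ as $-n$ for $n\geq1$. Then $\omega_n=d\mathcal B_n$, and the $b_{mn}$ are the usual Grunsky coefficients of the inverse functions of $\mL$ and $\tL$, up to normalization. The equations \eqref{lax} hold if and only if $b_{mn}=\pa_m\pa_n\log\tau$ for some function $\tau$; see \cite{Teo03} and \cite[Section 3.2]{Teo}. By Theorems \ref{tau} and \ref{all}, they are therefore equivalent to \eqref{whitham}.

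Here the generating functions have a canonical choice. Let $L(w,s)$ and $\tilde L(w,s)$ be arbitrary series of the form \eqref{series}, convergent for $(w,s)$ near $(\infty,0)$ and $(0,0)$ respectively. Let $G(z,s)$ and $F(z,s)$ be their inverses in $w$, and put
\[
\psi(w,s)=\int_0^s\log\frac{G(L(w,s),s')}{w}\,ds',\qquad
\tilde\psi(w,s)=\int_0^s\log\frac{F(\tilde L(w,s),s')}{w}\,ds'.
\]
Let $\Gamma_+$ be a large circle and $\Gamma_-$ a small circle about $w=0$. For a small function $\sigma(w)$, holomorphic on the closed annulus between them, write
\[
\langle u\rangle_\pm=\frac1{2\pi i}\oint_{\Gamma_\pm}\frac{dw}{w}\int_0^{\sigma(w)}u(w,s)\,ds .
\]
Finally, let $R_*$ be the infimum of the $R$ with the following property: for $s$ near $0$, the functions $G(z,s)$ and $F(1/z,s)$ extend to $R<|z|\leq\infty$, holomorphically in $(z,s)$, as univalent maps with disjoint images.

\begin{theorem}\label{cauchy}
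There is exactly one solution of \eqref{lax} that equals $(L,\tilde L)$ when $t_0=s$ and the other times vanish. It is obtained by solving
\begin{equation}\label{hodo}
t_0=\langle1\rangle_+,\qquad nt_n=\langle L^{-n}\rangle_+,\qquad nt_{-n}=-\langle\tilde L^{n}\rangle_-\qquad(n\geq1)
\end{equation}
for $\sigma$. Its tau function is
\begin{equation}\label{todatau}
\log\tau=\frac12\sum_{n\in\Z}t_nv_n-\frac12\langle\psi\rangle_++\frac12\langle\tilde\psi\rangle_-,
\end{equation}
where $v_n=\pa_n\log\tau$ is given by
\[
v_0=\Bigl\langle\log\frac Lw\Bigr\rangle_+-\Bigl\langle\log\frac{\tilde L}w\Bigr\rangle_-,\qquad
v_n=\langle L^n\rangle_+,\qquad v_{-n}=-\langle\tilde L^{-n}\rangle_-\qquad(n\geq1).
\]
The function $\log\tau$ is holomorphic near $0\in\mT_R$ for every $R>R_*$, and for no $R<R_*$.
\end{theorem}

\begin{proof}
Let $R>R_*$. Apply Theorem \ref{exist} with $\theta=dw/w$, $\xi=\sigma\theta$ and
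\[
Z_1(s\theta)=L(w,s),\qquad Z_0(s\theta)=\tilde L(w,s)^{-1}.
\]
The contours $\gamma_1$ and $\gamma_0$ may be replaced by $\Gamma_+$ and $-\Gamma_-$ when $R$ is large enough, and the germ of the solution does not depend on $R$. Integration by parts in \eqref{expand} gives
\[
\ell^*_{10}(\beta)=\frac1{2\pi i}\oint_{\Gamma_+}\beta\log\frac{z_1}{w}-\frac1{2\pi i}\oint_{\Gamma_-}\beta\log\frac{1}{z_0w}.
\]
Integrating \eqref{dtv} along the segment from $0$ to $\xi$ now yields \eqref{hodo} and the formulas for $v_n$. Integrating \eqref{canon} along the level curves of $Z_\al$ gives $\psi_1=\psi$ and $\psi_0=\tilde\psi$. So \eqref{logtau} becomes \eqref{todatau}.

For a constant $\sigma=s$, equations \eqref{hodo} give $t_0=s$ and $t_n=0$ for $n\neq0$, and $\Sigma_\xi$ is the sphere marked by $L(\cdot,s)$ and $\tilde L(\cdot,s)^{-1}$. Thus the solution has the required initial values. It is unique because \eqref{lax} determines its Taylor coefficients.

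Conversely, suppose that $\log\tau$ is holomorphic near $0\in\mT_R$. Cauchy's estimates give $|b_{mn}|\leq C(1+|m|)(1+|n|)R^{|m|+|n|}$, uniformly for small $t_0=s$. Up to constant factors of modulus at most one, the $b_{mn}$ are the coefficients of
\[
\log\frac{G(z)-G(z')}{z-z'},\qquad \log\frac{G(z)-F(1/z')}{z},\qquad
\log\frac{F(1/z)-F(1/z')}{1/z-1/z'} .
\]
These series therefore converge for $|z|,|z'|>R$. Hence $G(z)$ and $F(1/z)$ extend to this region as univalent maps with disjoint images, and $R\geq R_*$.
\end{proof}

The formulas \eqref{hodo} and \eqref{todatau} also hold for every \emph{formal} solution, with the contour integrals read as residues. Indeed, \eqref{hodo} can be solved recursively for $\sigma$ as a power series in the times whose coefficients are Laurent polynomials in $w$. Each Taylor coefficient of \eqref{todatau}, and of the solution of \eqref{lax}, involves only finitely many coefficients of $L$ and $\tilde L^{-1}$. The assertion follows by truncating the data.

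For the above choice of $Z_\al$ we have $k_1=\pa_sL/(w\pa_wL)$ and $k_0=\pa_s\tilde L/(w\pa_w\tilde L)$. These are holomorphic on the discs $D_1$ and $D_0$ respectively. Since any point can be taken as the origin of the times, Theorem \ref{rank}(i) gives the following.

\begin{proposition}\label{loewner}
The flows of a convergent solution of \eqref{lax} are linearly dependent at a point if and only if, at that point,
\[
\frac{\pa_0\mL}{w\,\pa_w\mL}\qquad\text{and}\qquad\frac{\pa_0\tL}{w\,\pa_w\tL}
\]
are the expansions at $\infty$ and at $0$ of one rational function. The rank is then the degree of this function.
\end{proposition}

This is an equation of radial L\"owner type, obtained here with no assumption of diagonal form. If $\mL$ and $\tL$ continue holomorphically up to a common annulus, the difference of the two functions is $-\{\mL,\tL\}/(w^2\pa_w\mL\,\pa_w\tL)$. So our notion of degeneracy agrees with that of \cite{Teo} whenever the latter is defined.

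\section{Dispersionless Toda flows on the space of pairs of conformal mappings}

Let $\fD$ be the space of pairs $(g,f)$ of univalent functions
\[
g(w)=bw+b_0+\cdots\quad(|w|>1),\qquad f(w)=a_1w+\cdots\quad(|w|<1),\qquad a_1b=1,
\]
that extend to $C^1$ embeddings of the closed discs, with $g$ omitting $0$. We give $\fD$ the topology of $C^1(S^1)$. Let $\Omega^+$ be the interior of $g(S^1)$, and $\Omega^-$ the exterior of $f(S^1)$.

Fix $(g_*,f_*)\in\fD$ and a function $\mH$ holomorphic near the loop $(g_*,f_*)(S^1)\subset\C^2$. Subscripts on $\mH$ denote partial derivatives, and we assume that $\mH_{12}\neq0$ on the loop. For nearby pairs, the times of \cite{Teo} are the coefficients of the Cauchy integrals
\begin{align*}
T(z)&=\frac1{2\pi i}\oint_{S^1}\frac{\mH_1(g,f)\,dg}{g-z}=\sum_{n\geq1}nt_nz^{n-1},&&z\in\Omega^+,\\
\tilde T(z)&=\frac1{2\pi i}\oint_{S^1}\frac{\mH_2(g,f)\,df}{f-z}=\frac{t_0}z-\sum_{n\geq1}nt_{-n}z^{-n-1},&&z\in\Omega^-,
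\end{align*}
expanded at $0$ and at $\infty$. Call a pair \emph{analytic} if both functions extend holomorphically across $S^1$.

\begin{theorem}\label{coord}
\textup{(i)} The map $(g,f)\mapsto(t_n)_{n\in\Z}$ is injective on a neighbourhood of $(g_*,f_*)$ in $\fD$.

\textup{(ii)} Suppose that $(g_*,f_*)$ is analytic. Let $U,\tilde U$ be sufficiently small neighbourhoods of the closures of $\Omega^+_*,\Omega_*^-$. Then every $(T,\tilde T)\in H^\infty(U)\oplus H^\infty(\tilde U)$ close to $(T_*,\tilde T_*)$, with $\tilde T(\infty)=0$, comes from an analytic pair close to $(g_*,f_*)$. This pair depends holomorphically on $(T,\tilde T)$.

\textup{(iii)} Conversely, suppose that for each $n\in\Z$ there is a holomorphic curve $s\mapsto(g_s,f_s)$ in $\fD$, starting at $(g_*,f_*)$, along which $t_n$ increases by $s$ and the other times are constant. Then $(g_*,f_*)$ is analytic.
\end{theorem}

For the real moments, local uniqueness along one-parameter deformations is discussed in \cite{NZ}, and a local existence theorem is proved in \cite{RW}.

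We first prepare an identity. By the Plemelj formula, on $S^1$ we have
\begin{equation}\label{rh}
\mH_1(g,f)=T(g)+\varphi,\qquad -\mH_2(g,f)=\tilde T(f)+\tilde\varphi,
\end{equation}
where $\varphi$ is holomorphic in $|w|>1$ and vanishes at $\infty$, and $\tilde\varphi$ is holomorphic in $|w|<1$. These conditions characterize $T$ and $\tilde T$.

We use the theorem of Coifman, McIntosh and Meyer \cite{CMM} in the following form. On a Lipschitz Jordan curve, the Cauchy integral of an $L^2$ density has nontangential limits almost everywhere, and its nontangential maximal function is bounded in $L^2$ by the density. The bound is uniform for curves $C^1$-close to a given $C^1$ curve. Now $T'$ and $\tilde T'$ are Cauchy integrals of continuous densities. So the terms of \eqref{rh} are absolutely continuous, with derivatives in $L^2$ given by the chain rule.

Let $\delta g,\delta f,\delta\varphi,\delta\tilde\varphi$ be continuous on $S^1$, with the same ranges of Fourier modes as $g,f,\varphi,\tilde\varphi$. Put
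\begin{align*}
e&=(\mH_{11}-T'(g))\delta g+\mH_{12}\delta f-\delta\varphi,\\
\tilde e&=-\mH_{12}\delta g-(\mH_{22}+\tilde T'(f))\delta f-\delta\tilde\varphi,\\
\beta&=\mH_{12}(g'\delta f-f'\delta g).
\end{align*}
Using the derivative of \eqref{rh} with respect to $w$, we find
\begin{equation}\label{lin}
g'e=\beta+(\varphi'\delta g-g'\delta\varphi),\qquad
f'\tilde e=\beta+(\tilde\varphi'\delta f-f'\delta\tilde\varphi).
\end{equation}
The first bracket has only negative modes, and the second has only non-negative modes. Hence
\begin{equation}\label{key}
\beta=(g'e)_{\geq0}+(f'\tilde e)_{<0},\qquad
\frac{\delta f}{wf'}-\frac{\delta g}{wg'}=\frac{\beta}{wf'g'\mH_{12}} .
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Let $(g,f)$ and $(\hat g,\hat f)$ have the same times and lie within $\varepsilon$ of $(g_*,f_*)$. Let $\delta g=\hat g-g$, and define $\delta f,\delta\varphi,\delta\tilde\varphi$ likewise. The function $d=|\delta g|+|\delta f|$ on $S^1$ and its Lipschitz constant are both $O(\varepsilon)$. Below, $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly in $w$ and in the two pairs.

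The functions $\delta f/(wf')$ and $\delta g/(wg')$ have only non-negative and only non-positive modes respectively. Their constant terms are $q^{-1}-1$ and $q-1$, where $q=\hat b/b$ is close to $1$. So \eqref{key} gives
\[
\|d\|_2\leq C\|\beta\|_2\leq C'(\|e\|_2+\|\tilde e\|_2).
\]
It suffices to prove that $\|e\|_2$ and $\|\tilde e\|_2$ are $o(1)\|d\|_2$. We treat $e$. The proof for $\tilde e$ is the same, with $\Omega^-$ and $\infty$ in place of $\Omega^+$ and $0$. Subtracting the equations \eqref{rh} for the two pairs gives
\begin{equation}\label{rem}
e=\hat T(\hat g)-T(g)-T'(g)\,\delta g+O(d^2).
\end{equation}

Let $\nu(w)=-wg_*'(w)$ be the inward normal, and put $z^*=g+C_0d\,\nu$ with a large fixed $C_0$. Where $d>0$, the segments from $z^*$ to $g(w)$ and to $\hat g(w)$ are nontangential in $\Omega^+$ and $\hat\Omega^+$ respectively. Moving on from $z^*$ in the direction $\nu$, we stay in both domains until we reach a fixed compact connected subset of $\Omega_*^+$ containing $0$. Since $T=\hat T$ near $0$, it follows that $T=\hat T$ near $z^*$.

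The function $T'$ is the Cauchy integral over $g(S^1)$ of the density whose value at $g(w)$ is $h(w)=\mH_{11}+\mH_{12}f'/g'$. This is within $O(\varepsilon)$ of a fixed continuous function. Hence, for $0<\lambda=O(\varepsilon)$,
\begin{equation}\label{osc}
\sup_{|w'-w|\leq\lambda}|h(w')-h(w)|=o(1),\qquad
\int_{S^1}\frac{\lambda\,|h(w')-h(w)|}{\lambda^2+|w'-w|^2}\,|dw'|=o(1).
\end{equation}
Subtracting a constant from the density does not change $T''$. So \eqref{osc} gives $|T''(z)|=o(1)/|z-g(w)|$ on the first segment, and Taylor's formula gives
\[
T(g)-T(z^*)-T'(z^*)(g-z^*)=o(1)\,d .
\]
The same holds for $\hat T$ and $\hat g$. Thus \eqref{rem} becomes
\[
e=\bigl(T'(z^*)-T'(g)\bigr)\delta g+o(1)\,d .
\]

By the Besicovitch covering lemma, we can cover $\{d>0\}$ with bounded overlap by arcs $J$ with centre $w_J$ and length $|J|=d(w_J)$. On each $J$, $d$ is comparable to $|J|$. Write $h=h(w_J)+h_1+h_2$, where $h_1$ is supported on the doubled arc $2J$ and $h_2$ outside it. We estimate the contribution of each term to $T'(z^*)-T'(g)$ on $J$.

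The constant contributes nothing. Since $\|h_1\|_\infty=o(1)$, the Cauchy integral of $h_1$ is $o(1)$ at $z^*$, and by \cite{CMM} its boundary values have square integral $o(1)|J|$. For $h_2$, the two Cauchy kernels differ by at most $C|J|/|w'-w_J|^2$, so its contribution is $o(1)$ by \eqref{osc}. Altogether
\[
\int_J|e|^2=o(1)|J|^3=o(1)\int_Jd^2 .
\]
Since $e=0$ where $d=0$, summing over $J$ gives $\|e\|_2=o(1)\|d\|_2$. Hence $d=0$ if $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The densities are analytic, so $T_*$ and $\tilde T_*$ extend across the curves. Regard \eqref{rh} as an equation for $(g,f,\varphi,\tilde\varphi)$ in the Wiener algebra of $S^1$, subject to $a_1b=1$, with $(T,\tilde T)$ as a parameter. It is holomorphic, and its linearization at the base point is the map $(\delta g,\delta f,\delta\varphi,\delta\tilde\varphi)\mapsto(e,\tilde e)$.

This map is invertible. Given $(e,\tilde e)$, the first equation of \eqref{key} determines $\beta$. The second, together with $\delta a_1/a_1=-\delta b/b$, determines $\delta g$ and $\delta f$. Then \eqref{lin} determines $\delta\varphi$ and $\delta\tilde\varphi$, and they have the required modes. The implicit function theorem gives a solution holomorphic in $(T,\tilde T)$.

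On a fixed collar $1\leq|w|\leq1+\eta$, the functions $g,\varphi$ are uniformly close to $g_*,\varphi_*$. Since $\mH_{12}\neq0$, the first equation of \eqref{rh} can be solved there for $f$ near $f_*$. By Morera's theorem this continues $f$ across $S^1$. The second equation continues $g$ in the same way. Thus $(g,f)$ is uniformly close to $(g_*,f_*)$ on an annulus around $S^1$ and depends holomorphically on the parameter there. In particular it is an analytic pair in $\fD$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Drop the asterisks, and let $(\delta g,\delta f)$ be the velocity of the $n$th curve at $s=0$. Differentiating the times and integrating by parts gives, for $m\geq1$,
\[
\delta t_0=\frac1{2\pi i}\oint\beta\,dw,\qquad
m\,\delta t_m=\frac1{2\pi i}\oint g^{-m}\beta\,dw,\qquad
m\,\delta t_{-m}=\frac{-1}{2\pi i}\oint f^{m}\beta\,dw .
\]
The function $\mathcal B_n'$, formed from $(\mL,\tL)=(g,f)$, has the same moments. By Walsh's theorem, polynomials in $1/g$ and polynomials in $f$ are dense in the two disc algebras. So these moments determine a continuous function, and $\beta=\mathcal B_n'$. Put $\kappa=-1/(w^2f'g'\mH_{12})$ and $\Pi u=u_{<0}+\frac12u_0$. Then \eqref{key} gives
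\[
\frac{\delta g}{wg'}=\Pi(\kappa\,w\mathcal B_n').
\]

Fix $w_0\in S^1$. We claim that $\delta g(w_0)\neq0$ for some $n$. The functions $w\mathcal B_n'$ span the Laurent polynomials. So otherwise the continuous functions $\Pi(w^k\kappa)$, $k\in\Z$, all vanish at $w_0$. The identity
\[
\Pi(wu)-w\Pi u=-\tfrac12(u_{-1}+u_0w)
\]
then shows that all Fourier coefficients of $\kappa$ have the same modulus. By the Riemann--Lebesgue lemma $\kappa=0$, a contradiction.

For this $n$, choose a small $s$ such that $s\,\delta g(w_0)$ points along the outward normal $w_0g'(w_0)$. Then $\Omega_s^+$ contains $g(w_0)$ and the inward normal segment from it, which reaches a fixed compact connected subset of $\Omega^+$ containing $0$. Since $T_s-T$ is a polynomial near $0$, continuation along this segment shows that $T$ extends holomorphically to a neighbourhood of $g(w_0)$. Solving the first equation of \eqref{rh} for $f$ now continues $f$ across $S^1$ near $w_0$.

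The same argument with $u_{>0}+\frac12u_0$ in place of $\Pi u$ gives a curve with $\delta f(w_0)\neq0$. Moving $f(S^1)$ inward along it continues $\tilde T$ past $f(w_0)$, and the second equation of \eqref{rh} continues $g$.
\end{proof}

By (i) and (ii), the computations of \cite[Section 4]{Teo} are valid near every analytic pair. By (iii), at any other pair, even a $C^\infty$ one, some coordinate line does not exist.

\section{Special cases}\label{special}

We end with examples that are not non-degenerate in the sense of \cite{Teo,TTT}.

First let $\chi(u)=\sum_{k\geq1}u^{k!}$, and take the Cauchy data
\[
L=w+s\chi(2/w),\qquad \tilde L^{-1}=w^{-1}+s\chi(2w).
\]
For $s\neq0$ these have the natural boundaries $|w|=2$ and $|w|=1/2$. They are never defined at the same point, so $\{\mL,\tL\}$ has no meaning. Theorem \ref{cauchy} nevertheless gives the solution and its tau function. Here $R_*=2$, since $G$ and $F$ tend to the identity as $s\to0$ and $\pa_sG(z,0)=-\chi(2/z)$. The flows are independent at $t=0$ by Proposition \ref{loewner}, because $\chi$ is not rational.

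Next let $L=r(s)w$ and $\tilde L=w/r(s)$. These are the symmetric solutions of \cite{NZ}. We have $R_*=|r(0)|$, so for holomorphic $r$ their tau functions converge in $\mT_R$ for every $R>|r(0)|$. On the $t_0$-axis, $\{\mL,\tL\}=-2w^2r'/r$. If $r=1+s^2$, this vanishes at $s=0$ but not identically, so neither case of \cite{Teo} applies near the origin. The rank is zero at the origin and infinite at generic nearby points.

Finally, let $\Lambda(p,s)$ be holomorphic near the zero section over $K_R$, with $\Lambda(\cdot,0)=x_\al^{n_\al}$ near $\gamma_\al$ for some integers $n_\al\geq1$. Put $Z_\al=\Lambda^{1/n_\al}$. The level curves of $\Lambda$ form a foliation, so the solution is degenerate, in any genus. These solutions lie on Krichever's algebraic orbits \cite{K}, and the last formula of \eqref{third} becomes a sum of residues at the critical points of $\Lambda$ on the curve. The simplest case is the dispersionless Toda chain $\mL=\tL^{-1}=r(w+w^{-1})+u$. The rational function of Proposition \ref{loewner} is then
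\[
\frac{(w+w^{-1})\,\pa_0r+\pa_0u}{r(w-w^{-1})},
\]
and its generic degree is two, the number of unknown functions.

\begin{thebibliography}{99}
\bibitem{CLR} G. Carlet, P. Lorenzoni and A. Raimondo, \emph{The reductions of the dispersionless 2D Toda hierarchy and their Hamiltonian structures}, arXiv:0910.1210.
\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.
\bibitem{DMT} M. Dunajski, L. J. Mason and P. Tod, \emph{Einstein--Weyl geometry, the dKP equation and twistor theory}, J. Geom. Phys. \textbf{37} (2001), 63--93.
\bibitem{FFM} H. Flaschka, M. G. Forest and D. W. McLaughlin, \emph{Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 739--784.
\bibitem{F} F. Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.
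\bibitem{GK} J. Gibbons and Y. Kodama, \emph{Solving dispersionless Lax equations}, in Singular Limits of Dispersive Waves, Plenum, 1994, 61--66.
\bibitem{GTs} J. Gibbons and S. P. Tsarev, \emph{Conformal maps and reductions of the Benney equations}, Phys. Lett. A \textbf{258} (1999), 263--271.
\bibitem{GT} P. Guha and K. Takasaki, \emph{Dispersionless hierarchies, Hamilton--Jacobi theory and twistor correspondences}, arXiv:solv-int/9705013.
\bibitem{KKN} Yu. Klimov, A. Korzh and S. Natanzon, \emph{From 2D Toda hierarchy to conformal maps for domains of the Riemann sphere}, Amer. Math. Soc. Transl. Ser. 2, \textbf{212} (2004).
\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.
\bibitem{K} I. M. Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. \textbf{47} (1994), 437--475.
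\bibitem{MS} S. V. Manakov and P. M. Santini, \emph{The dispersionless 2D Toda equation: dressing, Cauchy problem, longtime behaviour, implicit solutions and wave breaking}, arXiv:0810.4676.
\bibitem{MMM} M. Ma\~nas, E. Medina and L. Mart\'{\i}nez Alonso, \emph{On the Whitham hierarchy: dressing scheme, string equations and additional symmetries}, arXiv:nlin/0509017.
\bibitem{Mo} M. Y. Mo, \emph{The twistor theory of Whitham hierarchy}, arXiv:nlin/0510013.
\bibitem{NZ} S. M. Natanzon and A. V. Zabrodin, \emph{Symmetric solutions to dispersionless 2D Toda hierarchy, Hurwitz numbers and conformal dynamics}, arXiv:1302.7288.
\bibitem{RW} J. Ross and D. Witt Nystr\"om, \emph{The Hele-Shaw flow and moduli of holomorphic discs}, arXiv:1212.2337.
\bibitem{TT} K. Takasaki and T. Takebe, \emph{Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. \textbf{7} (1995), 743--808.
\bibitem{TT08} K. Takasaki and T. Takebe, \emph{L\"owner equations, Hirota equations and reductions of universal Whitham hierarchy}, arXiv:0808.1444.
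\bibitem{TTT} K. Takasaki, T. Takebe and L.-P. Teo, \emph{Non-degenerate solutions of universal Whitham hierarchy}, arXiv:1003.5767.
\bibitem{TTZ} T. Takebe, L.-P. Teo and A. Zabrodin, \emph{L\"owner equations and dispersionless hierarchies}, arXiv:math/0605161.
\bibitem{Teo03} L.-P. Teo, \emph{Analytic functions and integrable hierarchies: characterization of tau functions}, arXiv:hep-th/0305005.
\bibitem{Teo} L.-P. Teo, \emph{Conformal mappings and dispersionless Toda hierarchy II: general string equations}, arXiv:0906.3565.
\bibitem{WZ} P. B. Wiegmann and A. Zabrodin, \emph{Conformal maps and integrable hierarchies}, Comm. Math. Phys. \textbf{213} (2000), 523--538.
\bibitem{Z} A. Zabrodin, \emph{Dispersionless limit of Hirota equations in some problems of complex analysis}, Theoret. and Math. Phys. \textbf{129} (2001), 1511--1525.
\end{thebibliography}

\end{document}
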